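\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\qq}{\{\!\{q\}\!\}}
\newcommand{\wh}{\widehat}

\title{Witten Rigidity in $K$-Theory at All Levels\\ and the Vanishing of the Real Witten Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

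\begin{document}
\maketitle

\begin{abstract}
We prove family rigidity and vanishing theorems in equivariant $K$-theory for the Witten operator twisted by any theta function of a compact connected Lie group with torsion-free fundamental group. They contain the theorem of Yu and Liu on String$^c$ manifolds, apply to loop group representations of every level, and allow a torsion anomaly once its order is inverted. A version in real $K$-theory shows that the mod $2$ Witten genus vanishes on connected string manifolds with a nontrivial $SU(2)$ action.
\end{abstract}

\section{Introduction}

Witten \cite{W} predicted that certain twisted Dirac operators, obtained formally from the free loop space of a spin manifold, are rigid under circle actions. Taubes \cite{T} and Bott-Taubes \cite{BT} confirmed this. Liu \cite{Liu} extended the result to twists by positive energy loop group representations of any level, and showed that the index vanishes when the anomaly is negative. As a consequence, the integer-valued Witten genus of a connected string manifold with a nontrivial $SU(2)$ action is zero \cite{Liu,De}. Later work treats general theta functions in equivariant elliptic cohomology over $\C$ \cite{AB,An}, vertex operator algebra bundles \cite{DLM}, and String$^c$ manifolds \cite{CHZ,DHH}.

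The index of a family is a $K$-theory class on the base. Liu and Ma \cite{LM1,LM2} proved rigidity of its Chern character, including the case of loop group representations of any level. The Chern character does not see torsion, and less is known about the class itself. Liu, Ma and Zhang \cite{LMZ1,LMZ2} proved its rigidity for a list of twists made from spinors and exterior powers. Yu and Liu \cite[Theorem 2.2]{YL} added the String$^c$ operators of Chen-Han-Zhang \cite{CHZ}. These proofs use the explicit product form of the twist, and they need an anomaly condition over $\Z$. To our knowledge, no theorem in $K$-theory has been available for general loop group representations.

Our first main result, Theorem \ref{main}, improves \cite[Theorem 2.2]{YL} in the following respects.
\begin{enumerate}[(1)]
\item The twist may be any theta function of a compact connected Lie group with torsion-free fundamental group. No product formula or modularity is assumed. In particular, the loop group theorems of \cite{Liu,LM2} hold in integral $K$-theory when the anomaly condition holds over $\Z$.
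\item The anomaly condition is needed only up to classes from the base and up to torsion. If the torsion has order $d$, the conclusion holds over $\Z[1/d]$. For each prime we give an example where it has to be inverted.
\item The condition $c_1(W)\equiv0 \bmod N$ of \cite{YL} is weakened to $3c_1(W)\equiv0\bmod N$ on the $2$-spheres in the fiber.
\item The anomaly may be positive, and the fiber may have odd dimension.
\end{enumerate}

Our second main result, Theorem \ref{real}, refines the vanishing theorem to real $K$-theory when the circle action extends to $\Pin(2)$. It implies that the $KO[[q]]$-valued Witten genus of a connected string manifold with a nontrivial $SU(2)$ action is zero, and likewise for families. In dimensions $1$ and $2$ modulo $8$ this genus is a series of mod $2$ indices (cf.\ \cite{CHZ,TYY}), which complex $K$-theory does not detect. The vanishing of its constant term is due to Lawson and Yau \cite{LY}. The vanishing of the whole series appears to be new even for a single manifold.

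We follow the strategy of \cite{W,T,BT}, in the $K$-theoretic form given to it in \cite{LMZ1}: one substitutes $q^rt$ for the character $t$ of the circle, and controls the jumps at rational $r$ through the fixed sets of finite subgroups. The description of these substitutions by cocharacters, centralizers and Looijenga's theta functions \cite{Lo} is taken from Ando \cite{An}. A hypothesis on $2$-spheres alone appears, for the Ochanine genus, in work of Wiemeler \cite{Wie}. We add three things. The first is an integral construction, on a flag bundle, of the line bundle that relates different fixed components (Lemma \ref{line}). The second is a way to extract a root of this bundle at one maximal ideal at a time. The third is a Real structure, in Atiyah's sense, on the entire argument.

Section \ref{s2} states the results and derives Theorem \ref{main} from two intermediate results, Theorems \ref{shift} and \ref{poles}. These are proved in Section \ref{s3}. Real $K$-theory is the subject of Section \ref{s4}.

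\section{Rigidity and vanishing theorems for theta functions}\label{s2}

We recall the localization formula in Section \ref{s2.1} and state the main theorems, with their corollaries, in Section \ref{s2.2}. The two intermediate results are formulated in Section \ref{s2.3} and applied in Section \ref{s2.4}.

\subsection{A localization formula}\label{s2.1}

Let $\pi:M\to B$ be a smooth fibration of closed manifolds with fiber $X$ and a fiberwise $S^1$ action. Let $t$ be the standard character of $S^1$, and put $u=c_1(t)$. Cohomology has integer coefficients, and we omit the pullback from the notation for classes on $B$.

If $S^1$ acts trivially on a compact manifold $Y$, then $K_{S^1}(Y)=K(Y)[t^{\pm1}]$. The group $K(Y)$ is finitely generated, and its elements of rank zero are nilpotent. Let $\cS\subset\Z[t^{\pm1}]$ be the multiplicative set generated by the $1-t^v$, $v\ne0$. By nilpotence, $\Lambda_{-1}(U)$ is invertible in $\cS^{-1}K_{S^1}(Y)$ if $U$ has no zero weight. For every abelian group $R$, the map
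\[
R[t^{\pm1}]\longrightarrow \cS^{-1}R[t^{\pm1}]
\]
is injective, because $1-t^v$ has leading coefficient $\pm1$. Thus inverting $\cS$ loses no torsion.

By an orientation of an equivariant real bundle $U$ of even rank we mean a Thom class $\tau(U)\in K_{S^1}(U)$. Its restriction to the zero section is $\eu(U)$. A complex bundle has the standard orientation, with $\eu(U)=\Lambda_{-1}(U^*)$. Fix $k_0\geq0$ such that $E=TX\oplus\R^{k_0}$ has even rank. An orientation of $E$ defines
\[
\pi_!:K_{S^1}(M)\longrightarrow K^{k_0}_{S^1}(B)=K^{-\dim X}(B)[t^{\pm1}].
\]
Multiplying $\tau(E)$ by a unit $\epsilon$ changes $\pi_!(a)$ into $\pi_!(\epsilon^{-1}a)$. For the orientation given by a Spin$^c$ structure, $\pi_!(a)$ is the index of the family of twisted Dirac operators $D^X\otimes a$ \cite{AS}.

Let $F$ be the fixed point set, $\pi_F:F\to B$ the induced fibration, and $\cN$ the normal bundle. Write $E|_F=E_0\oplus\cN$. Choose an invariant complex structure on $\cN$, and orient $E_0$ by $\tau(E)=\tau(E_0)\tau(\cN)$.

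\begin{prop}\label{loc}
For $a\in K_{S^1}(M)$ we have $\pi_!(a)=\pi_{F!}\bigl(a|_F/\eu(\cN)\bigr)$ in $\cS^{-1}K^{k_0}_{S^1}(B)$.
\end{prop}

\begin{proof}
This is the argument of Atiyah and Segal \cite{ASe1}. Each orbit outside $F$ has a neighborhood on which some $t^v$, $v\neq0$, is trivial. Finitely many of these cover the complement of an open tubular neighborhood of $F$. Hence an element of $\cS$ annihilates $K^*_{S^1}(M,F)$, and restriction along $i:F\to M$ becomes an isomorphism after inverting $\cS$. Since $i^*i_!$ is multiplication by $\eu(\cN)$, we get $a=i_!(i^*a/\eu(\cN))$. Now apply $\pi_!$.
\end{proof}

Expansion in powers of $t$ or of $t^{-1}$ gives the fixed point formulas that \cite[Theorem 1.2]{LMZ1} obtains analytically.

\subsection{The main theorems}\label{s2.2}

From now on $M$ and $B$ are connected, and $\cN$ has the complex structure with positive weights. Let $G$ be a compact connected Lie group with torsion-free $\pi_1(G)$, and let $\rho:G\to\Spin^c(2l)$, $l\geq2$, be a homomorphism. Let $P\to M$ be an $S^1$-equivariant principal $G$-bundle with an equivariant isomorphism
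\begin{equation}\label{E}
E=TX\oplus\R^{k_0}\simeq P\times_G\R^{2l}.
\end{equation}
This gives $TX$ an equivariant Spin$^c$ structure.

Let $T$ be a maximal torus of $G$, let $\Gamma=\mathrm{Hom}(S^1,T)$, and write $z^\nu$ for the character given by $\nu\in\Gamma^*$. As an oriented $T$-module, $\R^{2l}$ is a sum of characters $z^{a_1},\dots,z^{a_l}$. Let $c\in\Gamma^*$ be the determinant character of $\rho$. The complex structure on $\bigoplus z^{a_j}$ defines a second lift of $T\to SO(2l)$ to $\Spin^c(2l)$, and $\rho$ differs from it by the character
\begin{equation}\label{delta}
\delta=\tfrac12\Bigl(c-\sum_j a_j\Bigr)\in\Gamma^*.
\end{equation}

A class $\xi\in H^4(BG)$ restricts to an element $\phi\in H^4(BT)=\sym^2\Gamma^*$, which is an integer-valued quadratic form on $\Gamma$. Set
\[
I(\mu,\mu')=\phi(\mu+\mu')-\phi(\mu)-\phi(\mu'),\qquad I(\mu)=I(\mu,\cdot)\in\Gamma^*.
\]
Let $A$ be a commutative ring and $\chi:\pi_1(G)\to A^\times$ a homomorphism. We also view $\chi$ as a function on $\Gamma$. For an abelian group $R$, write $R\qq=\bigcup_{\kappa\geq1}R((q^{1/\kappa}))$. For $\gamma\in\Gamma\otimes\Q$, the formal series $f(q^\gamma z)$ is obtained from $f(z)$ by replacing each $z^\nu$ with $q^{\nu(\gamma)}z^\nu$.

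\begin{defn}
A series $\Theta\in(R(G)\otimes A)\qq$ has \emph{type} $(\xi,\chi)$ if its character satisfies, for all $\mu\in\Gamma$,
\begin{equation}\label{type}
q^{c(\mu)/2}\,\Theta(q^\mu z)=(-1)^{c(\mu)}\chi(\mu)\,
q^{-\phi(\mu)-\frac12\sum_j a_j(\mu)^2}\,z^{-I(\mu)-\sum_ja_j(\mu)a_j}\,\Theta(z).
\end{equation}
\end{defn}

In other words, $z^{c/2}\Theta$ is a formal theta function for the quadratic form $\phi+\frac12\sum a_j^2$. Let $\Theta(P)$ be the associated series of virtual bundles on $M$. Real bundles are complexified when they occur in complex $K$-theory. Define classes $\ind(m,h)\in K^{-\dim X}(B)\otimes A$ by
\begin{equation}\label{op}
\ind\Bigl(D^X\otimes\bigotimes_{n=1}^\infty\sym_{q^n}(TX)\otimes\Theta(P)\Bigr)=\sum_{m,h}\ind(m,h)\,q^mt^h .
\end{equation}

\begin{thm}\label{main}
Let $\Theta$ have type $(\xi,\chi)$. Assume the following.
\begin{enumerate}[{\rm (a)}]
\item For every base point, $\chi$ is trivial on the image of the boundary map $\pi_2(X)\to\pi_1(G)$ of $P$.
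\item There are $e\in\Z$, $b\in H^2(B)$, $b'\in H^4(B)$ and an integer $d\geq1$, invertible in $A$, such that
\[
d\,\bigl(\xi(P)_{S^1}-eu^2-bu-b'\bigr)=0\quad\text{in }H^4_{S^1}(M).
\]
\end{enumerate}
Let $L$ be the line bundle on $B$ with $c_1(L)=b$. Then there is $\chi_0\in\chi(\pi_1(G))$ such that for all $m$, $h$ and all $p\in\Z$,
\begin{equation}\label{rec}
\ind(m+ph+p^2e,\,h+2pe)=(\chi_0^{-1}L)^p\cdot\ind(m,h).
\end{equation}
In particular:
\begin{enumerate}[{\rm (i)}]
\item If $e=0$, the operator in \eqref{op} is rigid, that is, $\ind(m,h)=0$ for $h\ne0$. Moreover $(L-\chi_0)\ind(m,0)=0$.
\item If $e<0$, then $\ind(m,h)=0$ for all $m$ and $h$.
\item If $e>0$, the index is determined by its terms with $-e<h\leq e$. If $\Theta$ starts with $q^{m_0}$, then $\ind(m,h)=0$ for $h^2>4e(m-m_0)+e^2$.
\end{enumerate}
\end{thm}

We first apply this to the operators of \cite{YL}. Let $TX$ have an equivariant Spin$^c$ structure with line bundle $K_X$. Let $V$ be an equivariant spin bundle of even rank, and let $W$ be an equivariant complex bundle with $w_2(W)_{S^1}=w_2(TX)_{S^1}$. Put $K_W=\det W$ and choose an equivariant square root of $K_W\otimes K_X^{-1}$. Define
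\begin{gather*}
R_{1,2}(V)=\bigl(S^+(V)\pm S^-(V)\bigr)\otimes\bigotimes_{n\geq1}\Lambda_{\pm q^n}(V),\qquad
R_{3,4}(V)=\bigotimes_{n\geq1}\Lambda_{\mp q^{n-1/2}}(V),\\
Q_1(W)=\Lambda_1(\overline W)\otimes\bigotimes_{n\geq1}\bigl(\Lambda_{q^n}\otimes\Lambda_{-q^{n-1/2}}\otimes\Lambda_{q^{n-1/2}}\bigr)(W\oplus\overline W).
\end{gather*}
Let the cyclic group $\Z_N$ act on $Q_1(W)$ through scalar multiplication on $W$.

\begin{cor}\label{corYL}
Suppose that $3c_1(W)$ vanishes modulo $N$ on $\pi_2(X)$, and that
\[
d\,\bigl(\tfrac12p_1(V+3W-TX)_{S^1}-eu^2-bu-b'\bigr)=0 .
\]
Then for $1\leq i\leq4$ the conclusions of Theorem \ref{main} hold in $K^{-\dim X}_{\Z_N}(B)[1/d]$ for
\[
D^X\otimes(K_W\otimes K_X^{-1})^{1/2}\otimes\bigotimes_{n\geq1}\sym_{q^n}(TX)\otimes R_i(V)\otimes Q_1(W).
\]
\end{cor}

Theorem 2.2 of \cite{YL} is the case where $d=1$, $b=b'=0$, $e\leq0$, $\dim X$ is even and $c_1(W)\equiv0\bmod N$ on $M$. For $N=3$, Corollary \ref{corYL} needs no condition on $c_1(W)$.

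\begin{proof}
Let $G$ be the double cover of $\Spin^c(2l)\times\Spin(\rk V)\times U(\rk W)$ on which the character $\det\cdot z^{-c}$ has a square root. Factors of rank zero are omitted. This group is connected, since $z^c$ is onto on $\pi_1$, and $\pi_1(G)$ is torsion-free. Our data define $P$. Let $\xi$ be the class $\frac12p_1$ of the universal spin bundle $V+3W-E$. If $\pm v_k$ and $w_k$ are the weights of $V$ and $W$, then $\phi+\frac12\sum a_j^2=\frac12\sum v_k^2+\frac32\sum w_k^2$.

Take $A=\Z[1/d][y]/(y^N-1)$, and let $\Theta$ be the product of the square root, $R_i$ and $Q_1$. The series
\begin{equation}\label{theta}
\theta(x)=(1-x^{-1})\prod_{n\geq1}(1-q^nx)(1-q^nx^{-1})
\end{equation}
satisfies
\begin{equation}\label{theta2}
\theta(q^kx)=(-1)^kq^{-k(k+1)/2}x^{-k}\theta(x),\qquad k\in\Z.
\end{equation}
We have $z^{c/2}\Theta=\pm\prod_k f_i(z^{v_k})\prod_kf(z^{w_k})$, where $f_1,\dots,f_4$ are
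\[
x^{1/2}\theta(-x),\quad x^{1/2}\theta(x),\quad\theta(q^{-1/2}x),\quad\theta(-q^{-1/2}x),
\]
and $f(x)=x^{1/2}\theta(y^2x^2)/\theta(yx)$. By \eqref{theta2},
\[
f_i(qx)=\pm q^{-1/2}x^{-1}f_i(x),\qquad f(qx)=-y^{-3}q^{-3/2}x^{-3}f(x).
\]
For $\mu\in\Gamma$, the sum $\sum v_k(\mu)$ is even and $\sum w_k(\mu)\equiv c(\mu)\bmod2$. Hence \eqref{type} holds with $\chi(\mu)=y^{-3\sum w_k(\mu)}$. Condition (a) is the hypothesis on $3c_1(W)$.
\end{proof}

With $f(x)=x^{1/2}\theta(yx)$, the same proof recovers \cite[Theorem 2.1]{LMZ2}. The twists in the next two corollaries need not have a product formula.

\begin{cor}\label{corloop}
Let $TX$ be equivariantly spin. Let $H$ be a compact, simple, simply connected group, $\xi_H$ the positive generator of $H^4(BH)$, and $P_H$ an equivariant principal $H$-bundle on $M$. Let $\bigoplus_{n\geq0}\mathcal E_n$ be the energy decomposition of an irreducible positive energy representation of the loop group of $H$ at level $k$. If $k\,\xi_H(P_H)_{S^1}-\frac12p_1(TX)_{S^1}$ satisfies the equation in {\rm (b)}, then the conclusions of Theorem \ref{main} hold in $K^{-\dim X}(B)[1/d]$, with $\chi_0=1$, for the twist $\sum_nq^n\,P_H\times_H\mathcal E_n$.
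\end{cor}

\begin{proof}
Take $G=\Spin(2l)\times H$, so that $c=0$, and take $\xi=k\xi_H-\frac12p_1$. Equation \eqref{type} with $\chi=1$ is the invariance of the character under the translations in the affine Weyl group \cite[Chapter 12]{Kac}.
\end{proof}

\begin{cor}\label{corc}
Let $TX$ be equivariantly Spin$^c$, and let $k>0$ be odd. If $\frac12p_1(kK_X-TX)_{S^1}$ satisfies the equation in {\rm (b)}, then the conclusions of Theorem \ref{main} hold in $K^{-\dim X}(B)[1/d]$, with $\chi_0=1$, for each of the twists
\[
\Theta_{k,i}=\sum_{n\in\Z}(-1)^nq^{\,n(kn+1)/2+in}K_X^{kn+i},\qquad i\in\Z.
\]
\end{cor}

\begin{proof}
Take $G=\Spin^c(2l)$. Replacing $n$ by $n+c(\mu)$ in the sum gives \eqref{type}, with $\phi+\frac12\sum a_j^2=\frac k2c^2$ and $\chi=1$.
\end{proof}

By the quintuple product identity, $\prod_{n\geq1}(1-q^n)\,Q_1(K_X)=\Theta_{3,0}+\Theta_{3,-1}$. So the Chen-Han-Zhang operator of \cite[Corollary 2.4]{YL} is a sum of two operators, and rigidity and vanishing hold for each of them.

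We turn to real $K$-theory. Let $\Pin(2)=S^1\cup\mathbf jS^1$ be the normalizer of $S^1$ in the group $S^3=SU(2)$ of unit quaternions.

\begin{thm}\label{real}
Let $G$ be a product of groups $\Spin(8k_i)$, $k_i\geq1$, and let $\rho$ be the projection onto the first factor. Let $\Theta\in(RO(G)\otimes A)\qq$ have type $(\xi,1)$. Suppose that $\Pin(2)$ acts fiberwise on $M$ and on $P$, compatibly with \eqref{E}. Assume that
\[
d\,\bigl(\xi(P)_{\Pin(2)}-\beta\bigr)=0,
\]
where $d$ is invertible in $A$, and $\beta\in H^4_{\Pin(2)}(B)$ restricts to $eu^2\in H^4_{S^1}(\mathrm{pt})$. If $e<0$, or if $S^1$ has no fixed point, then the real family index of the operator in \eqref{op} is zero in $(KO^{-\dim X}(B)\otimes A)\qq$.
\end{thm}

\begin{cor}\label{correal}
Let $TX$ be spin, with $\frac12p_1(TX)\in\pi^*H^4(B)$. If a compact connected non-abelian Lie group acts effectively and fiberwise on $M$, then
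\[
\ind\Bigl(D^X\otimes\bigotimes_{n\geq1}\sym_{q^n}(TX)\Bigr)=0\quad\text{in }KO^{-\dim X}(B)[[q]].
\]
In particular, a closed connected string manifold of dimension $8k+1$ or $8k+2$ with such an action has vanishing mod $2$ Witten genus.
\end{cor}

\begin{rem}
A circle action is not enough in Theorem \ref{real}. The circle with its nonbounding spin structure and the rotation action has $H^4_{S^1}=0$. So it satisfies (b) for every $e$, although its mod $2$ index is nonzero.
\end{rem}

\subsection{Two intermediate results}\label{s2.3}

We assume the hypotheses of Theorem \ref{main} until the end of Section \ref{s3}. If $F$ is empty, the index vanishes by Proposition \ref{loc}, so let $F\ne\emptyset$. Put $R=K^{k_0}(B)\otimes A$ and
\begin{equation}\label{J}
J(t)=\pi_!\Bigl(\bigotimes_{n\geq1}\sym_{q^n}(E)\otimes\Theta(P)\Bigr)=\prod_{n\geq1}(1-q^n)^{-k_0}\sum_{m,h}\ind(m,h)q^mt^h.
\end{equation}
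On $F$, set
\[
\Theta_F(t)=\Theta(P)|_F,\qquad\Delta_F(t)=\eu(\cN)\otimes\bigotimes_{n\geq1}\Lambda_{-q^n}(E|_F).
\]
Then $\Delta_F$ is a product of factors $\Lambda_{-q^mt^v}(U)$ with $(m,v)\neq(0,0)$. Here $S^1$ acts trivially on $U$, and $|v|$ is zero or a weight of $\cN$.

Fix $r\in\Q$ and substitute $t=q^rs$. We use $\cS$ for the variable $s$ as well. All but finitely many factors of $\Delta_F$ have $m+rv>0$. Those with $m+rv=0$ become invertible when $\cS$ is inverted. Those with $m+rv<0$ are invertible because
\begin{equation}\label{flip}
\Lambda_{-x}(U)=(-x)^{\rk U}\det U\otimes\Lambda_{-1/x}(U^*).
\end{equation}
Thus $\Delta_F(q^rs)$ is a unit in $\bigl(\cS^{-1}K(F)[s^{\pm1}]\bigr)\qq$. We check in Section \ref{s3.1} that $\Theta_F(q^rs)$ lies in $(K(F)\otimes A)[s^{\pm1}]\qq$.

The map $\pi_{F!}$ is $\Z[t^{\pm1}]$-linear. It is therefore a finite sum $\sum_ht^h\pi_h$, where the $\pi_h:K(F)\to K^{k_0}(B)$ are additive maps applied to coefficients. Put $\pi^r_{F!}=\sum_h(q^rs)^h\pi_h$ and define
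\begin{equation}\label{Jr}
J_r(s)=\pi^r_{F!}\Bigl(\frac{\Theta_F(q^rs)}{\Delta_F(q^rs)}\Bigr)\in\bigl(\cS^{-1}R[s^{\pm1}]\bigr)\qq .
\end{equation}
Proposition \ref{loc} says that $J_0(s)=J(s)$. The following results play the roles of the two recursive formulas in \cite{LMZ2,YL}.

\begin{thm}\label{shift}
There is $\chi_0\in\chi(\pi_1(G))$ such that $J_1(s)=\chi_0\,q^{-e}s^{-2e}L^{-1}J_0(s)$.
\end{thm}

\begin{thm}\label{poles}
For every rational $r\in[0,1]$, the series $J_r(s)$ lies in $R[s^{\pm1}]\qq$.
\end{thm}

\subsection{A proof of Theorem \ref{main}}\label{s2.4}

Expand each coefficient of $J_r(s)$ in $R((s))$, respectively $R((s^{-1}))$, and then put $s=q^{-r}t$. This gives formal series $J_r^+$, respectively $J_r^-$, in $q$ and $t$. Choose rational numbers $0=r_0<\dots<r_k=1$ that include every $r\in[0,1]$ with $rv\in\Z$ for some weight $v$ of $\cN$. We claim that
\begin{equation}\label{chamber}
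J^+_{r_{i-1}}=J^-_{r_i},\qquad1\leq i\leq k.
\end{equation}

For each factor $\Lambda_{-q^mt^v}(U)$ of $\Delta_F$, the number $m+rv$ has a constant nonzero sign for $r_{i-1}<r<r_i$. Apply \eqref{flip} to the finitely many factors where it is negative. Up to a signed monomial and a line bundle, $\Delta_F$ is then a product of factors with $m+rv>0$ on this interval. If such a factor has $m+r_{i-1}v=0$, then $v>0$. If it has $m+r_iv=0$, then $v<0$. So in both expansions its inverse is $\sym_{q^mt^v}(U)$.

In both expansions, each coefficient of the infinite product is already attained by all large finite partial products. Hence the two expansions of $1/\Delta_F$ are the same formal series. Multiplication by $\Theta_F(t)$ and the map $\pi_{F!}$ are given in both cases by the same finite sums of coefficients. This proves \eqref{chamber}.

Theorem \ref{poles} gives $J_r^+=J_r^-$. Therefore
\[
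J(t)=J_0^+=J^-_{r_1}=J^+_{r_1}=\dots=J_1^-,
\]
which means that $J(qs)=J_1(s)$. By Theorem \ref{shift},
\begin{equation}\label{fe}
J(t)=\chi_0^{-1}L\,q^et^{2e}J(qt).
\end{equation}
The scalar factor in \eqref{J} can be cancelled from the coefficient of each $t^h$. Comparing coefficients gives \eqref{rec} for $p=1$, and iteration gives it for all $p$.

Now $\ind(m,h)=0$ for $m<m_0$. If $e<0$, or if $e=0$ and $h\ne0$, we can choose $p$ with $m+ph+p^2e<m_0$. This proves (i) and (ii). If $e>0$, choose $p$ with $-e<h+2pe\leq e$. The quantity $4em-h^2$ is the same on both sides of \eqref{rec}, and (iii) follows. \qed

\begin{rem}\label{sharp}
The integer $d$ has to be inverted, even for the operators of \cite{YL}. Let $p$ be any prime and $d=p^3$. Let $B=S^{2k+1}/\Z_d$ be the standard lens space, so that
\[
K(B)=\Z[\sigma]/\bigl(\sigma^d-1,(\sigma-1)^{k+1}\bigr)
\]
for a line bundle $\sigma$. Let $M=B\times\C P^1$, with $S^1\subset SU(2)$ acting on the second factor, and let $H=\mathcal O(1)$. Take the spin structure on $TX=H^2$, and take $W=0$, $N=1$, $V=(H\sigma)^2_\R$. Then
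\[
\tfrac12p_1(V-TX)_{S^1}=4c_1(H)_{S^1}c_1(\sigma)+2c_1(\sigma)^2
\]
is killed by $d$. The coefficient of $q$ in $\bigotimes_n\sym_{q^n}(TX)\otimes R_2(V)$ is
\[
\pm(H\sigma-H^{-1}\sigma^{-1})\bigl(H^2(1-\sigma^2)+H^{-2}(1-\sigma^{-2})\bigr).
\]
Since $\pi_!(H^n)=(t^n-t^{-n})/(t-t^{-1})$, we get $\ind(1,2)=\pm(\sigma+\sigma^{-1}-\sigma^3-\sigma^{-3})$. This element is nonzero in $\Z[\Z_d]$. The powers of the augmentation ideal of a $p$-group have zero intersection, so it is nonzero in $K(B)$ for large $k$. Thus rigidity fails in $K(B)$, although it holds in $K(B)[1/p]$.
\end{rem}

\begin{rem}
We use the anomaly condition on all of $M$. We do not consider the variant \cite[Theorem 2.6]{YL}, where a condition is imposed separately on the fixed set of each subgroup of $S^1$.
\end{rem}

\section{Proofs of Theorems \ref{shift} and \ref{poles}}\label{s3}

Section \ref{s3.1} rewrites $J_r$ on the flag bundle of $P$. Section \ref{s3.2} compares different fixed components over the fixed set of a finite cyclic group. The two theorems are then proved in Sections \ref{s3.3} and \ref{s3.4}.

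\subsection{The fixed point terms on the flag bundle}\label{s3.1}

Let $\gamma\in\Gamma\otimes\Q$. For every constant $C_0$, only finitely many monomials $q^mz^\nu$ of $\Theta$ satisfy $m+\nu(\gamma)\leq C_0$. For $\gamma\in\Gamma$ this follows from \eqref{type}. A general $\gamma$ is a convex combination of finitely many lattice points, and the inequality for $\gamma$ implies the inequality for one of them. Hence
\begin{equation}\label{finite}
\Theta(q^\gamma z)\in A[\Gamma^*]\qq.
\end{equation}

For $w\in\Q$, put $\theta_w(x)=\theta(q^wx)$ if $w\notin\Z$, and $\theta_w(x)=\theta(q^wx)/(1-x^{-1})$ if $w\in\Z$. These are units of $\Z[x^{\pm1}]\qq$. Define
\[
\Psi_\gamma(z)=\frac{q^{\delta(\gamma)}z^\delta\,\Theta(q^\gamma z)}{\prod_j\theta_{a_j(\gamma)}(z^{a_j})}\in A[\Gamma^*]\qq .
\]
By \eqref{delta}, $c(\mu)\equiv\sum a_j(\mu)\bmod 2$ for $\mu\in\Gamma$. So \eqref{type} and \eqref{theta2} give
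\begin{equation}\label{Psi}
\Psi_{\gamma+\mu}(z)=\chi(\mu)\,q^{\phi(\gamma)-\phi(\gamma+\mu)}\,z^{-I(\mu)}\,\Psi_\gamma(z).
\end{equation}

Let $\wh M=P/T$. We also write $z^\nu$ for the equivariant line bundle $P\times_T\C_\nu$ on $\wh M$. There $E=\bigoplus z^{a_j}$, and by \eqref{delta},
\begin{equation}\label{thom}
\tau(E)=z^{-\delta}\prod_j\tau(z^{a_j}),\qquad\tau(\overline{z^{\nu}})=-z^{\nu}\,\tau(z^{\nu}).
\end{equation}
The second formula compares the two complex orientations of the same real plane bundle.

For $\lambda\in\Gamma$, let
\[
P^\lambda=\{y\in P\mid g\,y=y\,\lambda(g)\text{ for all }g\in S^1\},\qquad\wh F_\lambda=P^\lambda/T,
\]
and let $\Sigma$ be the finite set of $\lambda$ with $P^\lambda\ne\emptyset$. The fixed point set of $\wh M$ is the disjoint union of the $\wh F_\lambda$, and $z^\nu$ has weight $\nu(\lambda)$ on $\wh F_\lambda$. The image $F_\lambda$ of $P^\lambda$ in $M$ is a union of components of $F$. As $\lambda$ runs over representatives of the Weyl group orbits in $\Sigma$, the $F_\lambda$ partition $F$.

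Choose positive roots $\alpha$ of $G$. For a closed connected subgroup $Z\supset T$, they make $Z/T$ a complex flag manifold, whose Dolbeault operator has index $1\in R(Z)$. The bundle $P^\lambda\to F_\lambda$ is principal for the centralizer of the circle $\lambda$, which is connected. So $p_\lambda:\wh F_\lambda\to F_\lambda$ satisfies $p_{\lambda!}(1)=1$, and $p_\lambda^*$ is split injective. Together with \eqref{finite} for $\gamma=r\lambda$, this shows that $\Theta_F(q^rs)$ lies in $(K(F)\otimes A)[s^{\pm1}]\qq$.

The vertical tangent bundle of $\wh\pi_\lambda:\wh F_\lambda\to B$, plus $\R^{k_0}$, is the complex bundle
\[
\bigoplus_{a_j(\lambda)=0}z^{a_j}\oplus\bigoplus_{\alpha>0,\ \alpha(\lambda)=0}z^\alpha .
\]
We use it to define $\wh\pi_{\lambda!}$. The circle acts trivially on it, so $\wh\pi_{\lambda!}$ and $p_{\lambda!}$ act on series coefficient by coefficient. In all formulas for $J_r$ we call the standard character $s$. Thus on $\wh F_\lambda$ the bundle $z^\nu$ is $s^{\nu(\lambda)}$ times its underlying line bundle.

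\begin{lem}\label{flag}
Let $\mathcal J(r,\lambda)=\{j\mid a_j(\lambda)\ne0,\ ra_j(\lambda)\in\Z\}$. For $a\in\cS^{-1}K(\wh F_\lambda)[s^{\pm1}]$,
\[
\pi^r_{F!}\Bigl(\frac{\Theta_F(q^rs)}{\Delta_F(q^rs)}\;p_{\lambda!}(a)\Bigr)
=\wh\pi_{\lambda!}\Bigl(\frac{a\,\Psi_{r\lambda}(z)}{\prod_{j\in\mathcal J(r,\lambda)}(1-z^{-a_j})}\Bigr).
\]
\end{lem}

\begin{proof}
We first compute in the variable $t$. Put $\epsilon=\prod_{a_j(\lambda)<0}(-z^{a_j})$. Since $\cN$ has positive weights, \eqref{thom} gives, on $\wh F_\lambda$,
\[
\tau(\cN)=\epsilon\prod_{a_j(\lambda)\ne0}\tau(z^{a_j}),\qquad\tau(E_0)=\epsilon^{-1}z^{-\delta}\prod_{a_j(\lambda)=0}\tau(z^{a_j}).
\]
It follows that $\pi_{F!}\,p_{\lambda!}(\,\cdot\,)=\wh\pi_{\lambda!}(\epsilon z^\delta\,\cdot\,)$ and that
\[
p_\lambda^*\Delta_F=\epsilon\prod_{a_j(\lambda)\neq0}\theta(z^{a_j})\prod_{a_j(\lambda)=0}\theta_0(z^{a_j}).
\]
The substitution $t=q^rs$ replaces $z$ by $q^{r\lambda}z$ in both identities. Apply the projection formula. The two factors $\epsilon$ cancel, and the definition of $\Psi_{r\lambda}$ gives the result.
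\end{proof}

Let $x\in H^2_{S^1}(\wh M)\otimes\Gamma$ be the class with $\nu(x)=c_1(z^\nu)_{S^1}$ for all $\nu$. The pullback of $\xi(P)_{S^1}$ is $\phi(x)$, so (b) gives
\begin{equation}\label{anom}
d\,\bigl(\phi(x)-eu^2-bu-b'\bigr)=0.
\end{equation}
On $\wh F_\lambda$ we have $x=x_0+\lambda u$, where $x_0$ is the nonequivariant class. Comparing powers of $u$, we find
\begin{equation}\label{anom2}
\phi(\lambda)=e,\qquad d\,\bigl(I(\lambda,x_0)-b\bigr)=0\qquad(\lambda\in\Sigma).
\end{equation}

\subsection{A line bundle over the fixed set of $\Z_n$}\label{s3.2}

Fix $n\geq1$ and $\lambda_0\in\Sigma$. Put $\zeta=e^{2\pi i/n}$ and $g_0=\lambda_0(\zeta)$, and let $Z$ be the centralizer of $g_0$ in $G$. Since $\pi_1(G)$ is torsion-free, $Z$ is connected \cite[\S3]{Bo}. Set
\[
P^{g_0}=\{y\in P\mid\zeta y=yg_0\},\qquad C=P^{g_0}/Z,\qquad\wh C=P^{g_0}/T.
\]
The subset $C\subset M$ depends only on the conjugacy class of $g_0$. It is a union of components of the fixed set of $\Z_n$, because $G$ has only finitely many conjugacy classes of elements of order dividing $n$. The map $p_C:\wh C\to C$ has fiber $Z/T$, so $p_{C!}(1)=1$. We orient $\wh C\to B$ by the complex bundle
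\begin{equation}\label{TC}
\bigoplus_{n\mid a_j(\lambda_0)}z^{a_j}\oplus\bigoplus_{\alpha>0,\ n\mid\alpha(\lambda_0)}z^\alpha,
\end{equation}
which is its vertical tangent bundle plus $\R^{k_0}$. We have
\[
\wh C^{S^1}=\bigsqcup_{\lambda\in\Sigma_0}\wh F_\lambda,\qquad\Sigma_0=\Sigma\cap(\lambda_0+n\Gamma).
\]
For $\lambda\in\Sigma_0$ write $\lambda=\lambda_0+n\mu_\lambda$. By \eqref{anom2}, $\phi(\lambda-n\mu_\lambda)=\phi(\lambda)$, that is,
\begin{equation}\label{weight}
I(\mu_\lambda,\lambda)=n\,\phi(\mu_\lambda).
\end{equation}

\begin{lem}\label{chi}
If $\wh F_\lambda$ and $\wh F_{\lambda'}$ meet the same component of $\wh C$, then $\chi(\mu_\lambda)=\chi(\mu_{\lambda'})$.
\end{lem}

\begin{proof}
Choose a path $y(v)$, $0\leq v\leq1$, in $P^{g_0}$ from $P^\lambda$ to $P^{\lambda'}$, and put
\[
f(v,w)=e^{2\pi iw/n}\,y(v)\,\lambda(e^{2\pi iw/n})^{-1}.
\]
This has period $1$ in $w$, and it is constant for $v=0$. So it is a disc in $P$. Its boundary lies in one fiber of $P\to M$, where it is the loop $\mu_{\lambda'}-\mu_\lambda$. The disc therefore projects to a sphere in $M$ whose image in $\pi_1(G)$ is $\pm(\mu_{\lambda'}-\mu_\lambda)$. The projection of this sphere to $B$ depends only on $v$, so it is null-homotopic. Hence the sphere comes from $\pi_2(X)$, and (a) applies.
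\end{proof}

Let $\ell$ be the equivariant line bundle on $\wh C^{S^1}$ that equals $z^{-I(\mu_\lambda)}$ on $\wh F_\lambda$. By \eqref{weight}, all its weights are divisible by $n$.

\begin{lem}\label{line}
The line bundle $\ell^d$ extends to an $S^1$-equivariant line bundle on $\wh C$.
\end{lem}

\begin{proof}
The action on $\wh C$ factors through $\bar S=S^1/\Z_n$. Let $\bar u\in H^2(B\bar S)$ be the generator that pulls back to $nu$. The group $\Z_n$ acts trivially on the bundles $z^\nu\otimes t^{-\nu(\lambda_0)}$ over $\wh C$. Their Chern classes define $\bar x\in H^2_{\bar S}(\wh C)\otimes\Gamma$, which pulls back to $x-\lambda_0u$.

Let $\bar S\times S^1$ act on $\wh C$ through the first factor. Its equivariant cohomology is $H^*_{\bar S}(\wh C)[u]$. The diagonal circle $S^1\subset\bar S\times S^1$ is the kernel of a character with Chern class $nu-\bar u$. So there is a Gysin sequence
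\[
H^2_{\bar S\times S^1}(\wh C)\xrightarrow{\ nu-\bar u\ }H^4_{\bar S\times S^1}(\wh C)\longrightarrow H^4_{S^1}(\wh C).
\]
By \eqref{anom}, the class $d(\phi(\bar x+\lambda_0u)-eu^2-bu-b')$ in the middle group maps to zero. Since $\phi(\lambda_0)=e$, we obtain
\[
d\bigl(I(\lambda_0,\bar x)-b\bigr)u+d\bigl(\phi(\bar x)-b'\bigr)=(nu-\bar u)(\eta+\eta_0u)
\]
for some $\eta\in H^2_{\bar S}(\wh C)$ and $\eta_0\in H^0(\wh C)$. The coefficient of $u^2$ shows that $\eta_0=0$. The constant term then reads
\begin{equation}\label{eta}
\bar u\,\eta=-d\bigl(\phi(\bar x)-b'\bigr).
\end{equation}

Restrict \eqref{eta} to $\wh F_\lambda$. There the $\bar S$-equivariant cohomology is $H^*(\wh F_\lambda)[\bar u]$, and $\bar x=x_0+\mu_\lambda\bar u$. Comparing positive powers of $\bar u$ gives
\[
\eta|_{\wh F_\lambda}=-d\bigl(I(\mu_\lambda,x_0)+\phi(\mu_\lambda)\bar u\bigr).
\]
By \eqref{weight}, this pulls back to $-d\,I(\mu_\lambda,x_0+\lambda u)=c_1(\ell^d)_{S^1}$. Equivariant line bundles are classified by their Chern classes in $H^2_{S^1}$ \cite{HY}. So the pullback of $\eta$ to $H^2_{S^1}(\wh C)$ defines the required extension.
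\end{proof}

\subsection{A proof of Theorem \ref{shift}}\label{s3.3}

For $n=1$ we have $\wh C=\wh M$, which is connected. By Lemma \ref{chi}, $\chi_0=\chi(\lambda)$ does not depend on $\lambda\in\Sigma$.

By \eqref{anom2}, on $\wh F_\lambda$ we have $z^{I(\lambda)}=s^{2e}L\otimes L'$ for a nonequivariant line bundle $L'$ with $L'^d=1$. The class $1+L'+\dots+L'^{d-1}$ is $d$ plus a nilpotent element, and it annihilates $L'-1$. Hence $L'=1$ in $K(\wh F_\lambda)\otimes A$. Now \eqref{Psi} gives
\[
\Psi_\lambda(z)=\chi_0\,q^{-e}s^{-2e}L^{-1}\Psi_0(z)\quad\text{on }\wh F_\lambda.
\]
Also $\mathcal J(1,\lambda)=\mathcal J(0,\lambda)$. Apply Lemma \ref{flag} with $a=1$ for $r=0$ and $r=1$, and sum over representatives of the Weyl group orbits in $\Sigma$. \qed

\subsection{A proof of Theorem \ref{poles}}\label{s3.4}

The quotient $\cS^{-1}R[s^{\pm1}]/R[s^{\pm1}]$ is a module over $\Z[1/d][s^{\pm1}]$. It suffices to show that each coefficient of $J_r$ vanishes in the localization of this module at each maximal ideal $\mathfrak p$.

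Let $O$ be the local ring at $\mathfrak p$. Its residue field $\Bbbk$ is finite, of characteristic prime to $d$. Let $n_0$ be the order of $s$ in $\Bbbk^\times$. Let $n$ be the least common multiple of $n_0$ and the denominator of $r$, and put $k=rn\geq0$.

We use Section \ref{s3.2} for this $n$. The distinct sets $F\cap C$ partition $F$. So it is enough to treat the contribution $J_{r,C}$ of one of them to \eqref{Jr}.

\medskip\noindent\emph{Step 1: a sum over the fixed set of $\wh C$.}
Apply Proposition \ref{loc} to the fibration $p_C$ over $F\cap C$. Since $p_{C!}(1)=1$,
\[
1=\sum_{\lambda\in\Sigma_0}p_{\lambda!}\Bigl(\prod_{\alpha>0,\ n\mid\alpha(\lambda),\ \alpha(\lambda)\ne0}(1-z^{-\alpha})^{-1}\Bigr)
\quad\text{in }\cS^{-1}K(F\cap C)[s^{\pm1}].
\]
Insert this in \eqref{Jr} and use Lemma \ref{flag}. The set $\mathcal J(r,\lambda)$ is the disjoint union of $\{j\mid a_j(\lambda)\in n\Z\setminus\{0\}\}$ and
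\[
\mathcal J'=\{j\mid ra_j(\lambda_0)\in\Z,\ n\nmid a_j(\lambda_0)\}.
\]
The first set and the roots above together give the Euler class of the normal bundle $\wh\cN$ of $\wh C^{S^1}$ in $\wh C$, with the complex structure from \eqref{TC}. Further, $r\lambda=r\lambda_0+k\mu_\lambda$ and $\phi(r\lambda)=r^2e=\phi(r\lambda_0)$. So by \eqref{Psi}, $\Psi_{r\lambda}=\chi(\mu_\lambda)^k\ell^k\Psi_{r\lambda_0}$ on $\wh F_\lambda$. We obtain
\begin{equation}\label{JC}
J_{r,C}=\sum_{\lambda\in\Sigma_0}\wh\pi_{\lambda!}\Bigl(\frac{\Xi}{\eu(\wh\cN)}\Bigr),\qquad
\Xi|_{\wh F_\lambda}=\frac{\chi(\mu_\lambda)^k\,\ell^k\,\Psi_{r\lambda_0}(z)}{\prod_{j\in\mathcal J'}(1-z^{-a_j})}.
\end{equation}

\medskip\noindent\emph{Step 2: extension of $\Xi$ at $\mathfrak p$.}
Put $\mathcal B=K_{S^1}(\wh C^{S^1})\otimes_{\Z[s^{\pm1}]}O$. This is a commutative $O$-algebra, finitely generated as a module. Let $\mathcal B_0\subset\mathcal B$ be the image of $K_{S^1}(\wh C)\otimes_{\Z[s^{\pm1}]}O$.

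We first show that $\ell\in\mathcal B_0$. Let $v_\lambda$ be the weight of $\ell$ on $\wh F_\lambda$. By nilpotence, $\ell$ is a root of a power of the monic polynomial $\prod_\lambda(Y-s^{v_\lambda})$. As $n_0\mid v_\lambda$, the algebra $O[\ell]/\mathfrak pO[\ell]$ is a quotient of some $\Bbbk[Y]/(Y-1)^i$. The latter algebra is generated by $Y^d$, because $d\neq0$ in $\Bbbk$ and so $Y^d-1$ is a unit multiple of $Y-1$. Nakayama's lemma gives $O[\ell]=O[\ell^d]$. By Lemma \ref{line}, $\ell^d\in\mathcal B_0$, and hence $\ell\in\mathcal B_0$.

Next let $j\in\mathcal J'$ and $\lambda\in\Sigma_0$. The denominator of $r$ divides $a_j(\lambda)$, but $n$ does not. Thus $n_0\nmid a_j(\lambda)$. On $\wh F_\lambda$ the class $f=1-z^{-a_j}$ is therefore a unit of $O$ plus a nilpotent element, so $f$ is a unit of $\mathcal B$. An integral equation for $f^{-1}$ over $O$ shows that $f^{-1}\in O[f]\subset\mathcal B_0$.

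Finally, the coefficients of $\Psi_{r\lambda_0}(z)$ are defined on all of $\wh C$. By Lemma \ref{chi}, the function $\chi(\mu_\lambda)$ extends to a locally constant function on $\wh C$. Hence each coefficient of $\Xi$, localized at $\mathfrak p$, is the restriction of an element of $(K_{S^1}(\wh C)\otimes A)_{\mathfrak p}$.

\medskip\noindent\emph{Step 3: conclusion.}
Apply Proposition \ref{loc} to $\wh C\to B$. By \eqref{JC} and Step 2, each coefficient of $J_{r,C}$, localized at $\mathfrak p$, is the direct image of an element of $(K_{S^1}(\wh C)\otimes A)_{\mathfrak p}$. It therefore lies in $R[s^{\pm1}]_{\mathfrak p}$. \qed

\section{Proofs of Theorem \ref{real} and Corollary \ref{correal}}\label{s4}

In Section \ref{s4.1} we show that the preceding argument works in Atiyah's $KR$-theory \cite{A1} for actions of $O(2)$. In Section \ref{s4.2} we pass from $\Pin(2)$ to $O(2)$ by enlarging the base. This step uses the terms $b$ and $b'$ in (b), even if the original base is a point. The corollary is deduced in Section \ref{s4.3}.

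\subsection{Real structures on the flag bundle}\label{s4.1}

Let $G$, $\rho$ and $\Theta$ be as in Theorem \ref{real}. In this subsection $O(2)=S^1\rtimes\{1,\iota\}$ acts on $P\to M\to B$, compatibly with \eqref{E}. The circle acts trivially on $B$, but $\iota$ need not.

A Real bundle is a complex bundle with an $O(2)$ action in which $S^1$ is linear and $\iota$ is antilinear. Such bundles define $KR_{O(2)}$ \cite{A2,ASe2}. Complexification, with $\iota$ composed with conjugation, is a multiplicative transformation $KO_{O(2)}\to KR_{O(2)}$. We now take equivariant cohomology in degree $2i$ with coefficients in $\Z(i)$, the group $\Z$ on which $\iota$ acts by $(-1)^i$. If $S^1$ acts trivially on $Y$, then $\iota$ preserves the weight summands of a Real bundle. Together with the Leray-Hirsch theorem, this gives
\[
KR^*_{O(2)}(Y)=KR^*(Y)[t^{\pm1}],\qquad H^{\rm even}_{O(2)}(Y)=H^{\rm even}_{\Z_2}(Y)[u].
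\]

\begin{prop}\label{KR}
Suppose that $d(\xi(P)_{O(2)}-eu^2-bu-b')=0$, with $b\in H^2_{\Z_2}(B)$, $b'\in H^4_{\Z_2}(B)$ and $d$ invertible in $A$. If $e<0$ or $F=\emptyset$, then every coefficient of the index \eqref{op} vanishes in $KR^{-\dim X}_{O(2)}(B)\otimes A$.
\end{prop}

\begin{proof}
We verify the Real form of each topological fact used in the proof of Theorem \ref{main}. Lemma \ref{chi} is not needed, since $\chi=1$.

(1) \emph{Direct images and localization.} Real bundles, and equivariant spin bundles of rank divisible by $8$, have Thom classes of degree $0$ modulo $8$ \cite{A2}. So direct images are defined as in Section \ref{s2.1}, with values in degree $k_0\equiv-\dim X$. The involution $\iota$ anticommutes with the generator of $S^1$. Hence $\cN$ and its weight summands are Real bundles.

For a compact manifold $Y$ with involution, $KR(Y)$ is finitely generated. A Real bundle on $Y$ is trivial near each orbit of the involution, so elements of rank zero are nilpotent. If an isotropy group in $O(2)$ meets $S^1$ in $\Z_v$, it acts on $t^v$ trivially or through an antilinear involution. It thus fixes a nonzero vector, and $t^v$ is trivial near the orbit. So the proof of Proposition \ref{loc} applies.

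(2) \emph{Line bundles.} Real line bundles are classified by $c_1\in H^2_{O(2)}(\,\cdot\,;\Z(1))$. Indeed, they are classified by the first equivariant cohomology of the sheaf of continuous $U(1)$-valued functions, with $\iota$ acting by conjugation. The sheaf of continuous $i\R$-valued functions has no higher equivariant cohomology, by partitions of unity and averaging. The exponential sequence gives the claim.

(3) \emph{The flag bundle.} In $\Spin(8k)$, the element $e_2e_4\cdots e_{8k}$ has square $1$, acts on $\R^{8k}=\C^{4k}$ by conjugation, and inverts the standard maximal torus. Let $\omega\in G$ be the product of these elements, and put $\wh\iota(y)=\iota y\omega$ for $y\in P$. Then
\[
\wh\iota^{\,2}=1,\qquad\wh\iota(gyg')=g^{-1}\,\wh\iota(y)\,g'^{-1}\qquad(g\in S^1,\ g'\in T).
\]
So $S^1$ and $\wh\iota$ define an $O(2)$ action on $\wh M$ that covers the action on $M$. The same formula shows that $\wh\iota$ preserves each $P^\lambda$ and each $P^{g_0}$. Thus $\wh F_\lambda$, $F_\lambda$, $\wh C$ and $C$ are all invariant.

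The map $[y,v]\mapsto[\wh\iota y,\bar v]$ makes each $z^\nu$ a Real line bundle. Since $\iota[y,v]=[\wh\iota y,\omega v]$ in $E$, the isomorphism $E=\bigoplus z^{a_j}$ is $O(2)$-equivariant. Conjugation by $\omega$ preserves each centralizer $Z$ that we used. It inverts $T$, so it acts antilinearly on each root plane, and hence antiholomorphically on $Z/T$. Therefore the complex bundles that orient $p_\lambda$, $p_C$, $\wh\pi_\lambda$ and $\wh C\to B$ are the same sums of $z^\nu$ as Real bundles.

(4) \emph{Universal identities.} We used the expansion of associated bundles in the $z^\nu$, the formulas \eqref{thom}, and the identities $p_{\lambda!}(1)=1$ and $p_{C!}(1)=1$. By the Thom isomorphism, these are induced from identities in the Real representation rings of $T$ and $Z$, for the involution ${\rm Ad}\,\omega$. Those rings inject into $R(T)$ and $R(Z)$ \cite{ASe2}, where the identities hold.

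(5) \emph{The anomaly.} Over the Borel construction of $\wh M$, the bundle $P$ reduces to $T\rtimes\{1,\omega\}$. By the Leray-Hirsch theorem,
\[
H^4\bigl(B(T\rtimes\{1,\omega\})\bigr)=\sym^2\Gamma^*\oplus\bigl(\Gamma^*\otimes H^2(B\Z_2;\Z(1))\bigr)\oplus H^4(B\Z_2;\Z).
\]
The middle term is zero. So $\xi(P)_{O(2)}$ pulls back to $\phi(x)$ plus a class from $H^4(B\Z_2;\Z)$. We absorb this class into $b'$, and \eqref{anom} holds.

In Lemma \ref{line}, replace each of $S^1$, $\bar S$ and $\bar S\times S^1$ by its semidirect product with $\{1,\iota\}$, where $\iota$ acts by inversion. Then $nu-\bar u$ is the Euler class, with coefficients in $\Z(1)$, of a Real line bundle. Its Gysin sequence has the same form as before, and $\eta_0$ again lies in the torsion-free group $H^0(\,\cdot\,;\Z)$. By (2), the lemma holds for Real line bundles.

The other steps in Sections \ref{s2.3}, \ref{s2.4} and \ref{s3} are algebraic consequences of these facts. They give \eqref{fe} with $R=KR^{k_0}(B)\otimes A$, and hence the vanishing for $e<0$. If $F=\emptyset$, the vanishing follows from (1).
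\end{proof}

\subsection{A proof of Theorem \ref{real}}\label{s4.2}

For a $\Pin(2)$-space $Y$, let $Y'=S^3\times_{S^1}Y$, and put
\[
g[v,y]=[v,gy]\quad(g\in S^1),\qquad\iota[v,y]=[v\mathbf j^{-1},\mathbf jy].
\]
Since $\mathbf j^2=-1$ lies in $S^1$, we have $\iota^2=1$. So this is an $O(2)$ action. We have $B'=S^2\times B$, where $S^1$ acts trivially and $\iota$ is the antipodal map of $S^2$.

The space $Y'$ is the bundle with fiber $Y$ associated with the $O(2)$-equivariant principal $\Pin(2)$-bundle $\Pin(2)'\to S^2$. Hence there are natural maps
\[
H^4_{\Pin(2)}(Y)\to H^4_{O(2)}(Y'),\qquad KO^*_{\Pin(2)}(Y)\to KO^*_{O(2)}(Y')\to KR^*_{O(2)}(Y').
\]
They preserve characteristic classes, Thom classes and direct images. The image of $\beta$ has the form $eu^2+bu+b'$, with the same $e$, as one sees by restricting to a point of $B'$. So Proposition \ref{KR} applies to $P'\to M'\to B'$.

Let $a\in KO^{-\dim X}_{\Pin(2)}(B)\otimes A$ be a coefficient of the real equivariant index. We have shown that its image $a'$ in $(KR^{-\dim X}(S^2\times B)\otimes A)[t^{\pm1}]$ is zero. It remains to deduce that the underlying nonequivariant class of $a$ is zero.

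A real $\Pin(2)$-bundle over a trivial $\Pin(2)$-space splits as $\bigoplus_{h\geq0}U_h$. Here $S^1$ acts trivially on $U_0$. For $h>0$, $U_h$ is a complex bundle of weight $h$ with an antilinear map $\mathbf j$ of square $(-1)^h$. Accordingly $a=\sum_{h\geq0}a_h$. For even $h>0$ we have $a_h\in KO^*(B)\otimes A$, and for odd $h$ we have $a_h\in KSp^*(B)\otimes A$.

Let $U_0^\pm$ be the eigenbundles of $\mathbf j$ on $U_0$. The real part of $U_0\otimes\C$, for $\mathbf j$ composed with conjugation, is $U_0^+\oplus iU_0^-\simeq U_0$. So the coefficient of $t^0$ in $a'$ is the pullback of the underlying class of $a_0$. For $h>0$, the coefficient of $t^h$ is $\mathcal H^h\otimes a_h$. Here $\mathcal H=S^3\times_{S^1}\C$ is the Hopf bundle, with the antilinear map $[v,w]\mapsto[v\mathbf j^{-1},\bar w]$ of square $-1$.

Each of these maps has a left inverse: multiply by $\mathcal H^{-h}$ and take the direct image along $S^2=\C P^1$. This direct image preserves real and quaternionic structures because the antipodal map is antiholomorphic, and it sends $1$ to $1$. Therefore $a_h=0$ for $h>0$, and the underlying class of $a_0$ is zero. So the underlying class of $a$ is zero. \qed

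\subsection{A proof of Corollary \ref{correal}}\label{s4.3}

A compact connected non-abelian Lie group receives a nontrivial homomorphism from $SU(2)$. So $SU(2)$ acts nontrivially and fiberwise on $M$, and its maximal torus $S^1$ also acts nontrivially. Choose $k_0$ such that $E$ has rank $8k>0$, and let $P$ be the spin frame bundle of $E$ for an invariant metric. The action lifts to $P$ because $SU(2)$ is simply connected. Take $G=\Spin(8k)$, $A=\Z$, $\xi=-\frac12p_1$ and $\Theta=1$. Then $\phi=-\frac12\sum a_j^2$, so $\Theta$ has type $(\xi,1)$.

As in \cite{Liu,De}, we use the Gysin sequence
\[
H^0_{SU(2)}(M)\xrightarrow{\ c_2\ }H^4_{SU(2)}(M)\longrightarrow H^4(M).
\]
Since $M$ is connected and $\xi(P)\in\pi^*H^4(B)$, it shows that $\xi(P)_{SU(2)}$ is pulled back from $H^4_{SU(2)}(B)$. Restriction to $\Pin(2)$ gives the anomaly condition of Theorem \ref{real} with $d=1$. If $F\ne\emptyset$, restriction to a fixed point gives $e=-\frac12\sum_ja_j(\lambda)^2$. This is negative, because $S^1$ acts nontrivially on the connected manifold $M$. So Theorem \ref{real} applies in all cases. \qed

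\end{document}
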